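\documentclass[12pt]{article}
\usepackage{amsfonts,amssymb,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\newcommand{\rbx}{\hfill{\rule{1ex}{1ex}}\medskip}
\newcommand{\pf}{\noindent\textbf{Proof.} }
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\bH}{\mathbb{H}}
\newcommand{\bL}{\mathbb{L}}
\newcommand{\bW}{\mathbb{W}}
\newcommand{\bY}{\mathbb{Y}}
\newcommand{\M}{\mathfrak{M}}
\newcommand{\A}{\mathbf{A}}
\newcommand{\B}{\mathbf{B}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\K}{\mathbf{K}}
\newcommand{\La}{\mathbf{\Lambda}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\ve}{\varepsilon}
\newcommand{\vf}{\varphi}
\newcommand{\re}{\operatorname{Re}}
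\newcommand{\im}{\operatorname{Im}}
\newcommand{\Ind}{\operatorname{Ind}}
\newcommand{\sign}{\operatorname{sign}}

\begin{document}

\begin{center}
{\Large\textbf{Boundedness and Fredholm criteria for Mellin
convolution operators in Bessel potential spaces}}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We describe all Mellin convolution operators that are bounded in the
Bessel potential spaces on the semi-axis, for every smoothness $s$ and
every $1<p<\infty$. For each of them we give an exact lifting formula, a
Fredholm criterion, and the dimensions of the kernel and the cokernel.
The symbols are matrix valued, and no condition is imposed on the
integral kernel. The same criteria are obtained in the
Sobolev--Slobodeckij spaces. We also extend the Fredholm criterion and
the index formula of Didenko and Duduchava for sums of products of
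Mellin and Fourier convolutions. The extension covers non-meromorphic
kernels, and also poles on the positive semi-axis, for which the symbol
becomes operator valued.
\end{abstract}

\section*{Introduction}

An elliptic boundary value problem in a plane domain with corners leads,
after localization and reduction to the boundary, to integral equations
on $\R^+=(0,\infty)$ with kernels homogeneous of degree $-1$. The
operators in these equations commute with the dilations
$U_\lambda\vf(t):=\vf(\lambda t)$, so they are Mellin convolutions
$\M^0_a$. Typical examples are
\begin{equation}\label{K}
\K^m_c\vf(t):=\frac1\pi\int_0^\infty
\frac{\tau^{m-1}\vf(\tau)\,d\tau}{(t-c\tau)^m},\qquad
c\in\C\setminus\{0\},\quad m=1\ \text{ if }\ c>0.
\end{equation}
Traces of solutions lie in Bessel potential or Sobolev--Slobodeckij
spaces. One therefore needs to know when
\begin{equation}\label{setting}
\M^0_a:\widetilde\bH^s_p(\R^+)\longrightarrow\bH^s_p(\R^+)
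\end{equation}
is bounded, when it is Fredholm, and when it is invertible.

In Lebesgue spaces the theory is classical \cite{Du79}. For $p=2$,
Mellin operators with meromorphic symbols were used in Sobolev spaces by
Eskin \cite{Es81} and by Costabel and Stephan \cite{CS85}. For general
$p$, Duduchava \cite{Du13} gave sufficient conditions for the
boundedness of \eqref{setting}. They cover the linear combinations of
the operators \eqref{K}, whose kernels are called \emph{admissible}.
Didenko and Duduchava \cite[Theorems 5.1--5.3]{DD} lifted $\K^1_c$ and
$\K^2_c$ to $\bL_p(\R^+)$ for $c\notin\R^+$. From this they derived in
\cite[Theorem 5.4]{DD} a Fredholm criterion and an index formula for
\begin{equation}\label{model}
d_0I+W_{q_0}+\sum_{j=1}^nW_{q_j}\K^1_{c_j}W_{\tilde q_j},
\end{equation}
where $c_j\notin\R^+$ and the $W_q$ are Wiener--Hopf operators.
Interpolation then gave a sufficient condition in the
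Sobolev--Slobodeckij spaces. These results are applied in
\cite{DT16,DTs15}. We know of no later extension to general kernels.

In this paper the three questions about \eqref{setting} are answered for
arbitrary Mellin convolutions. Regard the $N\times N$ symbol $a$ as a
function on the line $\re z=1/p$. Let $\Pi$ be the open strip between
this line and the line $\re z=1/p-s$, and put
\[
b(z):=a(z)\sin\pi z,\qquad a_s(z):=\frac{b(z-s)}{\sin\pi z}.
\]
\begin{itemize}
\item The operator \eqref{setting} is bounded if and only if $b$ extends
analytically to $\Pi$ with $b(z)=O(e^{\pi|\im z|})$, and $a$, $a_s$ are
$\bL_p$-multipliers. The lifted operator is then given by an exact
formula with two terms (Theorem~\ref{tB}).
\item It is Fredholm if and only if $a^{-1}$ and $a_s^{-1}$ are also
multipliers and $e^{-N\pi|\im z|}|\det b(z)|$ is bounded away from zero
outside a compact subset of $\Pi$. The number of zeros of $\det b$ in
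$\Pi$ is the dimension of the cokernel if $s>0$ and of the kernel if
$s<0$. The other defect number is zero (Theorem~\ref{tF}).
\item Both criteria hold in the Sobolev--Slobodeckij spaces, with a
dyadic multiplier condition on $a_s$ and $a_s^{-1}$
(Theorem~\ref{tW}).
\end{itemize}
The critical values $s\in1/p+\mathbb Z$ are included, and either space
in \eqref{setting} may be taken with or without the tilde. Furthermore,
Theorem~\ref{tM} gives a Fredholm criterion and an index formula for all
sums of products of Wiener--Hopf operators, dilations and bounded Mellin
convolutions with continuous symbols. In particular, it removes the
restriction $c_j\notin\R^+$ in \eqref{model}.

The lifting scheme is that of \cite{Du13,DD}. The difference is that we
commute $\M^0_a$ with fractional derivatives instead of Bessel
potentials, and the result is again a Mellin convolution. Counting zeros
of a symbol between two lines is a principle going back to Kondrat'ev
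\cite{Ko67}. For the dilations we use limit operators \cite{RRS} and
ideas from the theory of operators with shifts. Fredholm criteria of a
similar form for other classes of operators are found in \cite{AL,KKL},
and crossed products are used in index theory in \cite{AL,SS}.

Sections~\ref{s1} and~\ref{s2} contain the notation and the test
functions. Boundedness and lifting are treated in Section~\ref{s3}.
Section~\ref{s4} is concerned with the algebra that contains the lifted
operators. The Fredholm theorems are proved in Section~\ref{s5}, and
Section~\ref{s6} deals with the Sobolev--Slobodeckij spaces.

\section{Mellin convolutions in the Lebesgue spaces}\label{s1}

Throughout, $1<p<\infty$, $p'=p/(p-1)$ and $\bL_p=\bL_p(\R^+)$.
Functions take values in $\C^N$, symbols are $N\times N$ matrices, and
$\langle f,g\rangle:=\int_0^\infty g^\top f\,dt$. We write $y=\im z$,
and $\ell_\beta$ is the line $\re z=\beta$, oriented upwards.

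Let $\mathcal Ff(\xi):=\int e^{i\xi x}f(x)\,dx$ and
$W^0_q:=\mathcal F^{-1}q\mathcal F$, and let $W_q$ be the compression of
$W^0_q$ to $\R^+$. The Banach algebra of Fourier multipliers of
$\bL_p(\R)$ is denoted by $\M_p$. By Stechkin's inequality,
\begin{equation}\label{stechkin}
\|q\|_\infty\le\|q\|_{\M_p}\le C(\|q\|_\infty+\operatorname{Var}q).
\end{equation}
Put
\[
\widehat f(z):=\int_0^\infty t^{z-1}f(t)\,dt,\qquad
Z_\beta f(x):=e^{\beta x}f(e^x),
\]
so that $\mathcal FZ_\beta f(y)=\widehat f(\beta+iy)$. A bounded
function $a$ on $\ell_\beta$ is identified with a function of $y$, and
$\M^0_a:=Z_\beta^{-1}W^0_aZ_\beta$. If $Z_\beta\vf$ and
$Z_{1-\beta}\psi$ are Schwartz functions, then
\begin{equation}\label{parseval}
\langle\M^0_a\vf,\psi\rangle=\frac1{2\pi i}\int_{\ell_\beta}
\widehat\psi(1-z)^\top a(z)\widehat\vf(z)\,dz.
\end{equation}
Unless another line is specified, $\beta=1/p$. The bounded operators on
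$\bL_p$ that commute with dilations are exactly the $\M^0_a$ with
$a\in\M_p$ \cite{Ho60}. The isometries
$V_\lambda:=\lambda^{1/p}U_\lambda$ have the symbols $\lambda^{-iy}$ and
tend weakly to zero as $\lambda\to0$ or $\lambda\to\infty$.

By Euler's integral, the symbol of $\K^m_c$ is $b^m_c(z)/\sin\pi z$,
where
\begin{equation}\label{bmc}
b^m_c(z)=\begin{cases}
(-1)^{m-1}\binom{z-1}{m-1}(-c)^{z-m},&|\arg(-c)|<\pi,\\[1mm]
-c^{z-1}\cos\pi z,&c>0,\ m=1.
\end{cases}
\end{equation}
Recall that $\K^1_1=iW_{\sign}$. Hence, if $q$ equals a constant $q_\pm$
for $\pm\xi>0$, then $W_q$ is the Mellin convolution with the symbol
\begin{equation}\label{arc}
[q_-,q_+](z):=\frac{q_-e^{i\pi z}-q_+e^{-i\pi z}}{2i\sin\pi z}.
\end{equation}
This function tends to $q_\pm$ as $y\to\pm\infty$.

\section{Bessel potential spaces and fractional derivatives}\label{s2}

Let $\bH^s_{p,+}:=\widetilde\bH^s_p(\R^+)$ be the subspace of
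$\bH^s_p(\R)$ of distributions supported in $[0,\infty)$. Let
$\bH^s_{p,-}:=\bH^s_p(\R^+)$ be the space of restrictions to $\R^+$. We
use the following standard facts \cite{Du79,Es81,Tr95}. The Fourier
convolutions $\La^r_\pm$ with the symbols $(1\mp i\xi)^r$ are
isomorphisms of $\bH^s_{p,\pm}$ onto $\bH^{s-r}_{p,\pm}$, and we take
$\|\La^s_\pm f\|_p$ as the norm of $\bH^s_{p,\pm}$. The dual of
$\bH^s_{p,\pm}$ is $\bH^{-s}_{p',\mp}$, with
$\langle f,g\rangle=\langle\La^s_\pm f,\La^{-s}_\mp g\rangle$. For $s>0$
there are dense embeddings
$\bH^s_{p,\pm}\subset\bL_p\subset\bH^{-s}_{p,\pm}$.

We need test functions of Lizorkin type (cf.\ \cite{SKM}). Let
$\mathbb S_+$ be the space of Schwartz functions that vanish for $t<0$,
and let $\mathcal L$ be the Laplace transform. Put
\[
\cZ_+:=\Big\{\vf\in\mathbb S_+:\int t^k\vf\,dt=0,\ k=0,1,\dots\Big\},
\qquad \cZ_-:=\{\mathcal Lh|_{\R^+}:h\in\mathbb S_+\}.
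\]
Define $h_\vf\in\mathbb S_+$ by $h_\vf=\mathcal L\vf$ on $\R^+$ if
$\vf\in\cZ_+$, and by $\vf=\mathcal Lh_\vf$ if $\vf\in\cZ_-$. Let
$\mathcal O$ be the algebra of scalar functions that are analytic in the
sector $|\arg\zeta|<3\pi/4$ and have a majorant
$C(|\zeta|+|\zeta|^{-1})^k$ there. With $D_\pm:=\pm d/dt$, define
$u(D_\pm)\vf$ and $\vf^\sharp$ for $u\in\mathcal O$, $\vf\in\cZ_\pm$ by
\[
h_{u(D_\pm)\vf}=u\,h_\vf,\qquad
\vf^\sharp(z):=\int_0^\infty\zeta^{-z}h_\vf(\zeta)\,d\zeta .
\]

\begin{lemma}\label{lZ}
\begin{enumerate}
\item[(i)] The operator $u(D_\pm)$ maps $\cZ_\pm$ into itself, and
\[
u(D_\pm)U_\lambda=U_\lambda u(\lambda D_\pm),\qquad
\langle u(D_+)\vf,\psi\rangle=\langle\vf,u(D_-)\psi\rangle
\]
for $\vf\in\cZ_+$, $\psi\in\cZ_-$. If $u_n\to u$ pointwise with a common
majorant, then $u_n(D_\pm)\vf\to u(D_\pm)\vf$ in $\bL_p$ for
$\vf\in\cZ_\pm$.
\item[(ii)] For $\vf\in\cZ_\pm$ the function $\vf^\sharp$ is entire, and
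$(D^r_\pm\vf)^\sharp(z)=\vf^\sharp(z-r)$. In every vertical strip,
$\vf^\sharp(z)=O(|y|^{-k}e^{\mp\pi|y|/2})$ for all $k$ as
$|y|\to\infty$. For $0<\re z<1$,
\[
\widehat\vf(z)=\frac{\vf^\sharp(z)}{\Gamma(1-z)}\quad(\vf\in\cZ_+),
\qquad
\widehat\vf(z)=\Gamma(z)\vf^\sharp(z)\quad(\vf\in\cZ_-).
\]
\item[(iii)] There are scalar functions $\phi_\pm\in\cZ_\pm$ with
$\phi_\pm^\sharp(z)=e^{z^2}$.
\item[(iv)] On $\cZ_\pm$ one has $(1+D_\pm)^r=\La^r_\pm$, and
$u(D_\pm)=W_{u(\mp i\xi)}$ for bounded $u\in\mathcal O$. The latter
operator is bounded in every $\bH^s_{p,\pm}$, and $\cZ_\pm$ is dense in
every $\bH^s_{p,\pm}$.
\end{enumerate}
\end{lemma}

\pf (i) By the Paley--Wiener theorem, $\mathcal L\cZ_+$ consists of the
functions that are analytic for $\re\zeta>0$, smooth for $\re\zeta\ge0$,
and vanish to infinite order at $0$ and $\infty$ together with all their
derivatives. Both this class and $\mathbb S_+$ are invariant under
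multiplication by $\mathcal O$. By Cauchy's estimates,
$u_nh_\vf\to uh_\vf$ in the Schwartz topology, on the imaginary axis for
$\cZ_+$ and on $\R^+$ for $\cZ_-$. The two identities follow from
$h_{U_\lambda\vf}=\lambda^{-1}h_\vf(\cdot/\lambda)$ and
$\langle\vf,\psi\rangle=\langle h_\vf,h_\psi\rangle$.

(ii) The formulae for $\widehat\vf$ follow from Fubini's theorem. The
Mellin transform of a function in $\mathbb S_+$ is entire and decreases
rapidly in vertical strips. This gives the estimate for $\cZ_-$ and,
together with Stirling's formula, for $\cZ_+$.

(iii) Take
$h_{\phi_\pm}(\zeta)=(4\pi)^{-1/2}\zeta^{-1}\exp(-\frac14\log^2\zeta)$.

(iv) For $0<\beta<1$, the Fourier transform of the Schwartz function
$Z_\beta\phi_\pm$ has no zeros. Hence no nonzero tempered distribution
annihilates all its translates, and $\cZ_\pm$ is dense in $\bL_p$. The
operator identities are immediate on $\cZ_+$ and follow on $\cZ_-$ by
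transposition. For bounded $u$, the function $u(\mp i\xi)$ is a Mikhlin
multiplier. Finally, $\La^s_\pm$ maps $\cZ_\pm$ onto itself and commutes
with $u(D_\pm)$. \rbx

For $r>0$ choose an integer $k>r$, put
$\kappa(\zeta):=(1-(1+\zeta)^{-k})^k$, and define
\begin{equation}\label{uv}
\begin{aligned}
u_0&:=(1-\kappa)(1+\zeta)^r,&\qquad v_0&:=(1+\zeta)^{-r},\\
u_1&:=\kappa\,\zeta^{-r}(1+\zeta)^r,& v_1&:=\zeta^r(1+\zeta)^{-r}.
\end{aligned}
\end{equation}
These are bounded elements of $\mathcal O$. On the imaginary axis they
are continuous and of bounded variation. The functions $u_0,v_0$ equal
$1$ at $0$ and vanish at $\infty$, while $u_1,v_1$ vanish at $0$ and
equal $1$ at $\infty$. Moreover,
\begin{equation}\label{bezout}
(1+\zeta)^r=u_0(\zeta)+\zeta^ru_1(\zeta).
\end{equation}
Thus $D^r_\pm=v_1(D_\pm)\La^r_\pm$ extends to $\bH^r_{p,\pm}$, and
\begin{equation}\label{graph}
\|f\|_{\bH^r_{p,\pm}}\asymp\|f\|_p+\|D^r_\pm f\|_p,\qquad
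f\in\bH^r_{p,\pm},\quad r>0.
\end{equation}

\section{Mellin convolutions in the Bessel potential spaces:
boundedness and lifting}\label{s3}

Let $s\ne0$ and $\ve,\delta\in\{+1,-1\}$. We consider operators
\begin{equation}\label{four}
\A:\bH^s_{p,\ve}\longrightarrow\bH^s_{p,\delta},\qquad
\nu:=\frac{\ve-\delta}2\in\{-1,0,1\}.
\end{equation}
The setting \eqref{setting} corresponds to $\nu=1$. Recall that $\Pi$ is
the open strip between $\ell_{1/p}$ and $\ell_{1/p-s}$. An analytic
function in $\Pi$ that satisfies
\begin{equation}\label{growth}
|b(z)|\le Ce^{\nu\pi|y|},\qquad z\in\Pi,
\end{equation}
has nontangential boundary values almost everywhere, and it is
determined by its values on either line.

\begin{definition}\label{dH}
The class $\mathcal H^{s,\nu}_p$ consists of the analytic matrix
functions $b$ in $\Pi$ that satisfy \eqref{growth} and for which
\[
a(z):=\frac{b(z)}{\sin^\nu\pi z},\qquad
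a_s(z):=\frac{b(z-s)}{\sin^\nu\pi z},\qquad z\in\ell_{1/p},
\]
belong to $\M_p$. We call $b$ the reduced symbol of $\M^0_a$.
\end{definition}

Fix an integer $M>2(1+|s|)$ and put $\omega(z):=\cos^M(\pi z/M)$. Then
$|\omega(z)|\asymp e^{\pi|y|}$ in $\overline\Pi$, and
$\omega^\nu\in\mathcal H^{s,\nu}_p$ by \eqref{stechkin}.

The next lemma tells when a Mellin convolution can be moved through a
fractional derivative.

\begin{lemma}\label{lC}
Let $0<\beta<1$, $\beta-r=1/p-s$, $a\in\bL_\infty(\ell_{1/p})$ and
$m\in\bL_\infty(\ell_\beta)$. The identity
\begin{equation}\label{comm}
\langle\M^0_a\vf,\psi\rangle
=\langle\M^0_mD^r_\ve\vf,D^{-r}_{-\delta}\psi\rangle,
\qquad\vf\in\cZ_\ve,\quad\psi\in\cZ_{-\delta},
\end{equation}
holds if and only if the functions
\[
b_0(z):=a(z)\sin^\nu\pi z\ \text{ on }\ell_{1/p},\qquad
b_1(z):=m(z+r)\sin^\nu\pi(z+r)\ \text{ on }\ell_{1/p-s}
\]
are the boundary values of an analytic function $b$ satisfying
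\eqref{growth}.
\end{lemma}

\pf Use \eqref{parseval}, Lemma~\ref{lZ}(ii) and
$\Gamma(z)\Gamma(1-z)=\pi/\sin\pi z$. The two sides of \eqref{comm}
become
\[
\frac{\pi^{-\nu}}{2\pi i}\int\psi^\sharp(1-z)^\top b_j(z)
\vf^\sharp(z)\,dz,\qquad j=0,1,
\]
taken over $\ell_{1/p}$ and $\ell_{1/p-s}$, respectively. If $b$ exists,
the integrand decreases rapidly in $\Pi$. Cauchy's theorem on interior
lines and dominated convergence then give \eqref{comm}.

Conversely, insert $\vf=U_\lambda\phi_\ve$ and $\psi=\phi_{-\delta}$,
multiplied by coordinate vectors, into \eqref{comm}. With
$\Phi(z):=e^{z^2+(1-z)^2}$ we obtain, for all $\lambda>0$,
\[
k(\lambda):=\frac1{2\pi i}\int_{\ell_{1/p}}\lambda^{-z}\Phi b_0\,dz
=\frac1{2\pi i}\int_{\ell_{1/p-s}}\lambda^{-z}\Phi b_1\,dz .
\]
Hence $Z_{1/p}k$ and $Z_{1/p-s}k$ belong to $\bL_2(\R)$. By the
Paley--Wiener theorem, $\widehat k$ is analytic in $\Pi$ and is the
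Poisson integral of its boundary values $\Phi b_0$, $\Phi b_1$. In
particular it is bounded, so the logarithm of the modulus of each entry
is majorized by the Poisson integral of its boundary values. The
function $\log|\Phi\omega^\nu|$ is harmonic and of polynomial growth in
$\overline\Pi$, so it equals its Poisson integral. Since
$b_j\omega^{-\nu}$ is bounded for $j=0,1$, it follows that
$\widehat k/(\Phi\omega^\nu)$ is bounded in $\Pi$. Take
$b:=\widehat k/\Phi$. \rbx

\begin{theorem}\label{tB}
Let $1<p<\infty$ and $s\ne0$. The bounded operators \eqref{four} that
commute with dilations are exactly the Mellin convolutions $\A=\M^0_a$
with a reduced symbol $b\in\mathcal H^{s,\nu}_p$. Here $\M^0_a$ is
restricted from $\bL_p$ if $s>0$, and extended by continuity if $s<0$.
One has
\[
\|\A\|\asymp\|a\|_{\M_p}+\|a_s\|_{\M_p}.
\]
For $s>0$ the lifted operator is
\begin{equation}\label{lift}
\La^s_\delta\A\La^{-s}_\ve
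=u_0(D_\delta)\,\M^0_a\,v_0(D_\ve)
+u_1(D_\delta)\,\M^0_{a_s}\,v_1(D_\ve),
\end{equation}
where $u_j,v_j$ are the functions \eqref{uv} with $r=|s|$. For $s<0$ the
same formula holds with $u_j$ and $v_j$ interchanged.
\end{theorem}

\pf Let $\A$ be bounded and commute with dilations, and let
$\vf\in\cZ_\ve$, $\psi\in\cZ_{-\delta}$. Estimating
$\langle\A U_\lambda\vf,U_\lambda\psi\rangle
=\lambda^{-1}\langle\A\vf,\psi\rangle$, we get
\[
|\langle\A\vf,\psi\rangle|\le\|\A\|\,\|(1+\lambda D_\ve)^s\vf\|_p\,
\|(1+\lambda D_{-\delta})^{-s}\psi\|_{p'},\qquad\lambda>0.
\]
The right-hand side does not change when $1+\lambda D$ is replaced by
$\lambda^{-1}+D$ in both factors. Let $\lambda\to0$ and
$\lambda\to\infty$. By Lemma~\ref{lZ}(i),
\[
|\langle\A\vf,\psi\rangle|\le\|\A\|\,\|\vf\|_p\|\psi\|_{p'},\qquad
|\langle\A\vf,\psi\rangle|\le\|\A\|\,\|D^s_\ve\vf\|_p
\|D^{-s}_{-\delta}\psi\|_{p'}.
\]
The forms $\langle\A\vf,\psi\rangle$ and
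$\langle\A D^{-s}_\ve\vf,D^s_{-\delta}\psi\rangle$ therefore define
operators on $\bL_p$ of norm at most $\|\A\|$. Both commute with
dilations, so they equal $\M^0_a$ and $\M^0_m$ for some $a,m\in\M_p$.
Now \eqref{comm} holds with $\beta=1/p$ and $r=s$. Lemma~\ref{lC} yields
$b\in\mathcal H^{s,\nu}_p$ with $a_s=m$.

Conversely, let $b\in\mathcal H^{s,\nu}_p$. Then \eqref{comm} holds with
$m=a_s$ and $r=s$. Let $s>0$, $f\in\cZ_\ve$ and $g\in\cZ_{-\delta}$. By
\eqref{bezout} and \eqref{comm},
\begin{align*}
\langle\M^0_a\La^{-s}_\ve f,\La^s_{-\delta}g\rangle
&=\langle\M^0_av_0(D_\ve)f,\;u_0(D_{-\delta})g
  +D^s_{-\delta}u_1(D_{-\delta})g\rangle\\
&=\langle\M^0_av_0(D_\ve)f,u_0(D_{-\delta})g\rangle
 +\langle\M^0_{a_s}v_1(D_\ve)f,u_1(D_{-\delta})g\rangle.
\end{align*}
Since the test classes are dense, this proves the boundedness, the upper
bound for the norm, and \eqref{lift}. For $s<0$, apply \eqref{bezout} to
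$\La^{-s}_\ve f$ instead. \rbx

Composition of Mellin convolutions corresponds to multiplication of the
reduced symbols. The transpose of $\A$ acts from $\bH^{-s}_{p',-\delta}$
to $\bH^{-s}_{p',-\ve}$ and has the reduced symbol $b(1-z)^\top$.
Theorem~\ref{tB}, applied to $\omega$ and $\omega^{-1}$, gives the
following fact.

\begin{corollary}\label{cJ}
The Mellin convolution $\mathbf J$ with the reduced symbol $\omega$ is
an isomorphism of $\widetilde\bH^s_p(\R^+)$ onto $\bH^s_p(\R^+)$.
\end{corollary}

\begin{remark}\rm
The functions \eqref{bmc} belong to $\mathcal H^{s,1}_p$ for every $s$,
which recovers the boundedness of the operators \eqref{K} proved in
\cite{Du13}. The same holds for the kernel $\tau^{-1}e^{-t/\tau}$, where
$b=\pi/\Gamma(1-z)$. On the other hand, $(\K^1_{-1})^2$ has
$b=1/\sin\pi z$. It is therefore bounded in the setting \eqref{setting}
only for $1/p-1<s<1/p$.
\end{remark}

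\section{The algebra of Mellin convolutions, Fourier convolutions and
dilations}\label{s4}

This section is needed only for Theorem~\ref{tM}. Let $\mathcal C_p$ be
the closure in $\M_p$ of the functions of bounded variation that are
continuous on $[-\infty,\infty]$. Define $\mathcal P_p$ in the same way,
but allow a jump at $0$. This is how we understand the classes
$C\M_p(\overline\R)$ and $C\M_p(\overline\R\setminus\{0\})$ of
\cite{DD}. An element of $\mathcal P_p$ with no jump at $0$ or at
infinity is a limit in $\M_p$ of constants plus $C_0^\infty$ functions.
Every $q\in\mathcal P_p$ equals $q_1+q_2\sign$, where $q_1,q_2$ have no
jumps.

Let $\mathfrak A_p$ be the Banach algebra generated in $\bL_p$ by the
$W_q$ with $q\in\mathcal P_p$, the $\M^0_m$ with $m\in\mathcal C_p$, and
the compact operators. To the generators we assign two functions on
$\ell_{1/p}$ and two functions of $t\in\R^+$:
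\[
\begin{array}{c|ccc}
\B&\cB^0&\cB^\infty&\B^\pm\\ \hline
W_q&[q(-0),q(+0)]&[q(-\infty),q(+\infty)]&q(\pm1/t)\\
\M^0_m&m&m&m(\pm\infty)
\end{array}
\]
Traverse $\B^-$ and $\cB^0$ with increasing $t$ and $y$, and then $\B^+$
and $\cB^\infty$ with decreasing $t$ and $y$. The result is a continuous
closed curve, called the symbol of $\B$.

\begin{proposition}[\cite{Du79,Du87}]\label{pD}
For $N=1$ the algebra $\mathfrak A_p$ is commutative modulo compact
operators, and $W_qW_{q'}-W_{qq'}$ is compact if $q$ or $q'$ has no
jumps. For every $N$ the symbol extends to a continuous homomorphism on
$\mathfrak A_p$ that vanishes on compact operators. An operator in
$\mathfrak A_p$ is Fredholm if and only if the determinant of its symbol
has no zeros. Its index is then minus the winding number of this
determinant.
\end{proposition}

Let $\cJ$ be the closed ideal of $\mathfrak A_p$ generated by the
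compact operators and the $\M^0_m$ with scalar $m\in C_0^\infty$. These
generators are central modulo compact operators, so
$V_\lambda\cJ=\cJ V_\lambda=\cJ$. For $\E\in\cJ$ one has $\E^\pm=0$, and
the functions $\mathcal E^0,\mathcal E^\infty$ vanish at infinity. Every
pair $m_0,m_\infty\in C^\infty_0$ occurs in this way, namely for
\begin{equation}\label{prescribe}
\E=W_q\M^0_{m_0}+W_{1-q}\M^0_{m_\infty},\qquad q(\xi)=(1+\xi^2)^{-1}.
\end{equation}
By \eqref{arc}, every $\M^0_m$ with $m\in\mathcal C_p$ equals some $W_q$
modulo $\cJ$, and $W_{\sign}^2-I\in\cJ$. The latter relation and
Proposition~\ref{pD} give $W_qW_{q'}-W_{qq'}\in\cJ$ for all
$q,q'\in\mathcal P_p$. Since $V_\mu^{-1}W_qV_\mu=W_{q(\mu\,\cdot)}$, the
finite sums
\begin{equation}\label{B}
\B=\E+\sum_\lambda W_{q_\lambda}V_\lambda,\qquad
\E\in\cJ,\quad q_\lambda\in\mathcal P_p,
\end{equation}
form an algebra $\mathfrak B_p$. It contains the generators of
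$\mathfrak A_p$ and all dilations. For the operator \eqref{B} and
$\eta\in\{0,\infty\}$ put
\[
\cB^\eta:=\mathcal E^\eta+\sum_\lambda
[q_\lambda(-\eta),q_\lambda(+\eta)]\,\lambda^{-iy},\qquad
\B^\pm:=\sum_\lambda q_\lambda(\pm1/t)V_\lambda .
\]
Thus $\B^\pm$ are now operators on $\bL_p$. Let $G\cong\mathbb Z^d$ be
the multiplicative group generated by the numbers $\lambda$ in
\eqref{B}.

\begin{lemma}\label{lL}
The maps $\B\mapsto\cB^\eta$ and $\B\mapsto\B^\pm$ are well defined
homomorphisms. If $\B$ is Fredholm, then $\M^0_{\cB^0}$,
$\M^0_{\cB^\infty}$, $\B^+$ and $\B^-$ are invertible in $\bL_p$.
\end{lemma}

\pf Let $Q_\gamma:=V_{1/|\gamma|}t^{-i\gamma}$. Choose real
$\gamma_n\to\pm\infty$ such that $\lambda^{i\gamma_n}\to1$ for all
$\lambda\in G$. We claim that, strongly,
\begin{equation}\label{limits}
V_\mu^{-1}\B V_\mu\to\M^0_{\cB^\eta}\quad(\mu\to\eta),\qquad
Q_{\gamma_n}^{-1}\B Q_{\gamma_n}\to\B^\pm .
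\end{equation}
The conjugating isometries tend weakly to zero, so compact operators
have zero limits. A Mellin convolution commutes with $V_\mu$, and
conjugation by $Q_\gamma$ replaces its symbol $m(z)$ by $m(z+i\gamma)$.
This proves the claim for $V_\lambda$ and for $\M^0_m$ with
$m\in\mathcal C_p$, in particular for $W_{\sign}$. It remains to
consider $W_q$ with $q=\mathcal Fk\in C^\infty_0$. The operators
$W_{q(\mu\,\cdot)}$ tend strongly to $q(\eta)I$. For
$f\in C_0^\infty(\R^+)$,
\[
Q_\gamma^{-1}W_qQ_\gamma f(t)=\int k(x)
\Big(1-\frac x{|\gamma|t}\Big)^{-i\gamma}
f\Big(t-\frac x{|\gamma|}\Big)\,dx\longrightarrow q(\pm1/t)f(t)
\]
in $\bL_p$ as $\gamma\to\pm\infty$, by Minkowski's inequality and
dominated convergence. This proves \eqref{limits} and the first
assertion. The transposed operators converge in the same way.

If $\B$ is Fredholm, then $\|f\|\le C\|\B f\|+\|\mathbf Tf\|$ with a
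compact $\mathbf T$. Inserting $V_\mu f$ or $Q_{\gamma_n}f$, we see that
each limit in \eqref{limits} is bounded below. The same holds for its
transpose. \rbx

Let $\mathcal W$ be the Banach algebra of the sums
$F=\sum_{\lambda\in G}f_\lambda V_\lambda$ with
$f_\lambda\in C[0,\infty]$ and $\sum\|f_\lambda\|_\infty<\infty$. Its
multiplication does not depend on $p$. The following Wiener lemma is of
a known type (cf.\ \cite{Ku99}). We include the proof.

\begin{lemma}\label{lW}
If $F\in\mathcal W$ is invertible in $\bL_p$ for some $p$, then it is
invertible in $\mathcal W$.
\end{lemma}

\pf For a character $\chi$ of $G$ put
$F(\chi):=\sum\chi(\lambda)f_\lambda V_\lambda$. The characters
$\lambda\mapsto\lambda^{i\gamma}$ are dense in the dual group, and for
them $F(\chi)=t^{-i\gamma}Ft^{i\gamma}$. The inverses of these operators
have a common norm, so every $F(\chi)$ is invertible. By the theorem of
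Bochner and Phillips \cite{BP42}, the inverse of a pointwise invertible,
absolutely convergent Fourier series with values in a Banach algebra is
absolutely convergent. Hence
\[
t^{-i\gamma}F^{-1}t^{i\gamma}=\sum\lambda^{i\gamma}R_\lambda,\qquad
\sum\|R_\lambda\|<\infty.
\]
By the uniqueness of Fourier coefficients, $R_\lambda V_\lambda^{-1}$
commutes with all $t^{i\gamma}$. It is therefore the multiplication by a
function $r_\lambda\in\bL_\infty$. The identities $FF^{-1}=F^{-1}F=I$
hold coefficientwise, so $\sum r_\lambda V_\lambda$ inverts $F$ in
$\bL_2$ as well. There it belongs to the $C^*$-algebra generated by
$\mathcal W$. Taking a Fourier coefficient does not increase the
operator norm, and so $r_\lambda\in C[0,\infty]$. \rbx

\begin{theorem}\label{tA}
An operator $\B\in\mathfrak B_p$ is Fredholm in $\bL_p$ if and only if
$\inf|\det\cB^\eta|>0$ for $\eta=0,\infty$ and both operators $\B^\pm$
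are invertible in $\bL_p$.
\end{theorem}

\pf The necessity follows from Lemma~\ref{lL}. For the sufficiency, use
Lemma~\ref{lW} to approximate $(\B^\pm)^{-1}$ in $\mathcal W$ by finite
sums with coefficients of bounded variation. This gives
$\mathbf R\in\mathfrak B_p$ such that $\mathbf R\B=I-\mathbf S$ modulo
$\cJ$, where
\[
\mathbf S=\sum_jW_{e_j}M_jV_{\lambda_j},\qquad
\sum_j\|e_j\|_\infty<\tfrac14 .
\]
Here the sum is finite, the $e_j\in\mathcal P_p$ are scalar, and the
$M_j$ are matrix units. Choose $\alpha_j>\|e_j\|_\infty$ with
$\sum\alpha_j=1/4$. Write $e_j=e_j'+e_j''$, where $e'_j$ has bounded
variation, $\|e'_j\|_\infty\le\alpha_j$ and
$\|e''_j\|_{\M_p}\le\alpha_j$. A product of dilates of
$e_{j_1},\dots,e_{j_n}$ splits into $2^n$ products. In each of them we
apply \eqref{stechkin} once, to the product of all factors $e'$, and
obtain the bound $Cn\,\alpha_{j_1}\cdots\alpha_{j_n}$ for the norm in
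$\M_p$. Hence the norm of $\mathbf S^n$ modulo $\cJ$ is at most
$Cn2^{-n}$. The Neumann series gives a bounded operator $\mathbf R_1$
with $\mathbf R_1\B=I+\E_1$, where $\E_1\in\cJ$.

By \eqref{prescribe} there is $\E_2\in\cJ$ for which $\mathcal E_2^\eta$
is uniformly close to $-\mathcal E_1^\eta(\cB^\eta)^{-1}$ for
$\eta=0,\infty$. Then $(\mathbf R_1+\E_2)\B$ belongs to $I+\cJ$, and its
symbol is close to the identity matrix. It is Fredholm by
Proposition~\ref{pD}. Thus $\B$ has a left regularizer. A right
regularizer is constructed in the same way. \rbx

Let $\partial:=t\,d/dt$ act on the coefficients of $F\in\mathcal W$. We
call $F$ \emph{regular} if it is a finite sum and each
$\partial f_\lambda$ is continuous on $[0,\infty]$ and integrable with
respect to $dt/t$. The functional
$\tau(F):=\int_0^\infty\operatorname{tr}f_1\,dt/t$, where $f_1$ is the
coefficient of $V_1=I$, is a trace on the ideal of $\mathcal W$ defined
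by $\sum\int|f_\lambda|\,dt/t<\infty$. For regular invertible $F$ put
\[
\Omega(F):=\im\tau(F^{-1}\partial F).
\]
If $F=f_1I$, this is the increment of $\arg\det f_1$ along $\R^+$.

\begin{theorem}\label{tI}
Let $\B\in\mathfrak B_p$ be Fredholm, let $\B^\pm$ be regular, and put
$\Delta(y):=(\det\cB^0/\det\cB^\infty)(1/p+iy)$. Then, with a continuous
branch of the argument,
\begin{equation}\label{index}
2\pi\Ind\B=\Omega(\B^+)-\Omega(\B^-)-\lim_{T\to\infty}\frac1T
\int_0^T\big(\arg\Delta(y)-\arg\Delta(-y)\big)\,dy .
\end{equation}
\end{theorem}

Operators with regular $\B^\pm$ are norm dense in $\mathfrak B_p$, so
\eqref{index} determines the index of every Fredholm operator in
$\mathfrak B_p$.

\medskip
\pf \emph{Step 1: a homotopy.} The algebra $C_0(0,\infty]$ of continuous
functions on $[0,\infty]$ that vanish at $0$ is contractible, so its
$K$-groups vanish. By the Pimsner--Voiculescu sequence \cite{PV80}, the
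vanishing of both $K$-groups is inherited by crossed products with
$\mathbb Z$. Hence $K_1(C_0(0,\infty]\rtimes G)=0$.

Let $F$ be regular and invertible, and let $F_*$ arise from $F$ by
freezing the coefficients at $t=0$. Freezing is a homomorphism, so $F_*$
is invertible, and the entries of $FF_*^{-1}-I$ lie in
$C_0(0,\infty]\rtimes G$. After an identity block is added, $F$ is
therefore joined to $F_*$ by a path of invertible matrices over
$C[0,\infty]\rtimes G$. We may take the path polygonal, with regular
vertices. Its points are invertible in $\bL_2$, hence in $\mathcal W$ by
Lemma~\ref{lW}. Adding an identity block to $\B$ does not affect
\eqref{index}. So we may assume that such paths join $\B^+$ and $\B^-$
to operators with constant coefficients.

\emph{Step 2: the limit exists.} For $F\in\mathcal W$ and $t=0,\infty$
put $F|_t(y):=\sum f_\lambda(t)\lambda^{-iy}$. As $y\to\pm\infty$, the
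function $\Delta$ is asymptotic to the almost periodic function
$\Delta_\pm:=\det\B^\pm|_\infty/\det\B^\pm|_0$. By Step~1, $\Delta_\pm$
is homotopic to $1$ through invertible almost periodic functions. It
thus has an almost periodic logarithm, and the limit in \eqref{index}
exists. Denote the difference of the two sides of \eqref{index} by
$\Theta(\B)$.

\emph{Step 3: $\Theta$ is constant on segments} of Fredholm operators
with regular $\B^\pm$. Let a dot denote the derivative along the
segment, and let $\mathbf M$ be the Bohr mean. For $F=\B^\pm$, the trace
property and the identity $\partial(F^{-1})=-F^{-1}(\partial F)F^{-1}$
give
\[
\dot\Omega=\im\tau\big(\partial(F^{-1}\dot F)\big)
=\im\operatorname{tr}(F^{-1}\dot F)_1\Big|_{t=0}^{t=\infty}
=\im\mathbf M(\dot\Delta_\pm/\Delta_\pm).
\]
The function $\dot\Delta/\Delta$ is uniformly bounded. By dominated
convergence, the derivative of the limit in \eqref{index} is
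$\im\mathbf M(\dot\Delta_+/\Delta_+)-\im\mathbf M(\dot\Delta_-/\Delta_-)$.
So both sides of \eqref{index} are constant.

\emph{Step 4: $\Theta(\B)$ depends only on the pair $(\B^+,\B^-)$.} Let
$\B_1$ be a Fredholm operator with the same pair. Then
$\cB_1^\eta(\cB^\eta)^{-1}-I$ vanishes at infinity. Choose $\E\in\cJ$
with $\mathcal E^\eta$ uniformly close to this function. By
Theorem~\ref{tA}, the operator $I+\E$ and all points of the segment from
$(I+\E)\B$ to $\B_1$ are Fredholm. Hence
$\Theta(\B_1)=\Theta(I+\E)+\Theta(\B)$, and $\Theta(I+\E)=0$ by
Proposition~\ref{pD}.

\emph{Step 5: conclusion.} Every regular invertible pair comes from a
Fredholm operator. Indeed, for the corresponding sum \eqref{B} with
$\E=0$, the functions $\cB^\eta$ have bounded inverses for large $|y|$.
Since $GL_N(\C)$ is connected, they can be corrected on a compact
interval by an operator \eqref{prescribe}. By Steps 3 and 4 and the
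stability of the Fredholm property, $\Theta$ is locally constant along
the paths of Step~1. A pair with constant coefficients comes from a
Fredholm Mellin convolution, by \eqref{arc} and \eqref{prescribe} with
$m_0=m_\infty$. This operator is invertible by Lemma~\ref{lL}, and it
has $\Delta=1$ and $\Omega(\B^\pm)=0$. Hence $\Theta=0$. \rbx

\section{Fredholm properties in the Bessel potential spaces}\label{s5}

We begin with Mellin convolutions alone. The only assumption is
boundedness.

\begin{theorem}\label{tF}
Let $1<p<\infty$, $s\ne0$, and let $\A$ be a bounded Mellin convolution
\eqref{four} with the reduced symbol $b$. Then $\A$ is Fredholm if and
only if
\begin{enumerate}
\item[(i)] $a^{-1}$ and $a_s^{-1}$ belong to $\M_p$, and
\item[(ii)] $e^{-N\nu\pi|y|}|\det b(z)|$ is bounded away from zero
outside some compact subset of $\Pi$.
\end{enumerate}
In this case let $n$ be the number of zeros of $\det b$ in $\Pi$,
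counted with multiplicities. Then
\[
(\dim\operatorname{Ker}\A,\ \dim\operatorname{Coker}\A)=
\begin{cases}(0,n),&s>0,\\(n,0),&s<0.\end{cases}
\]
In particular, $\A$ is invertible if and only if (i) and (ii) hold and
$n=0$.
\end{theorem}

\pf By transposition we may assume that $s>0$. Composition with
$\mathbf J^{\pm1}$ from Corollary~\ref{cJ} reduces the problem to
$\ve=\delta=+1$. It replaces $b$ by $b\,\omega^{-\nu}$ and preserves
(i), (ii) and $n$. So let $\nu=0$, and let $\A$ act in
$X:=\widetilde\bH^s_p(\R^+)\subset\bL_p$. By \eqref{comm},
\begin{equation}\label{inter}
D^s_+\A=\M^0_{a_s}D^s_+\quad\text{on }X.
\end{equation}

\emph{Elementary factors.} The Hardy operator
$\mathbf Hf(t):=t^{-1}\int_0^tf$ has the symbol $1/(1-z)$, so it is
bounded in $X$. Suppose that $\mathbf H^\top g=\mu g$, where
$0\ne g\in X^*=\bH^{-s}_{p'}(\R^+)$. For $\chi\in C_0^\infty(\R^+)$ we
have $\mathbf H(t\chi)'=\chi$. Hence $g+\mu tg'=0$ on $\R^+$, and so
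$\mu\ne0$ and
\begin{equation}\label{eigen}
g=t^{w-1}v,\qquad v\in\C^N,\qquad\mu=1/(1-w).
\end{equation}
By \eqref{graph}, the functions $(1+\lambda^s)^{-1}V_\lambda\chi$ are
bounded in $X$. As $\lambda\to0$ or $\lambda\to\infty$, they tend weakly
to zero in $\bL_p$, and therefore in $X$. Since
$\langle V_\lambda\chi,g\rangle=\lambda^{1/p-w}\langle\chi,g\rangle$, it
follows that $0<1/p-\re w<s$. Thus $w\in\Pi$.

For $w\in\Pi$ put $\mathbf R_w:=I-(1-w)\mathbf H$. Its symbol
$r_w(z):=(w-z)/(1-z)$ satisfies (i). By \eqref{graph} and \eqref{inter},
$\mathbf R_w$ is bounded below in $X$. For $N=1$ its range has
codimension at most one by \eqref{eigen}. The codimension is not zero,
since otherwise Theorem~\ref{tB}, applied to the inverse, would make
$1/r_w$ analytic in $\Pi$. So the scalar operator $\mathbf R_w$ is
injective and has index $-1$.

\emph{Sufficiency.} Assume (i) and (ii). If $\det b(w)=0$ at a point
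$w\in\Pi$, choose a projection $P$ of rank one with $b(w)P=0$. Then
\[
b=\tilde b\,(I-P+r_wP),\qquad \tilde b:=b\,(I-P+r_w^{-1}P).
\]
The function $\tilde b$ belongs to $\mathcal H^{s,0}_p$ and satisfies
(i) and (ii), and its determinant has one zero fewer. After $n$ steps we
reach a symbol whose determinant is bounded away from zero in all of
$\Pi$. By (i), its inverse belongs to $\mathcal H^{s,0}_p$. Hence $\A$
is the product of an isomorphism and $n$ injective operators of index
$-1$.

\emph{Necessity.} Let $\A$ be Fredholm. Its kernel is a
finite-dimensional subspace of $\bL_p$, invariant under the isometries
$V_\lambda$. These tend weakly to zero, so the kernel is trivial. Since
$\mathbf H$ commutes with $\A$, the finite-dimensional space
$\operatorname{Ker}\A^\top$ is invariant under $\mathbf H^\top$. As
shown above, the eigenvalues of $\mathbf H^\top$ on this space have the
form $1/(1-w_j)$ with $w_j\in\Pi$. List them with multiplicities and put
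$\mathbf R:=\prod_j\mathbf R_{w_j}$. By the Cayley--Hamilton theorem,
$\mathbf R^\top$ vanishes on $\operatorname{Ker}\A^\top$, which means
that $\mathbf RX\subset\A X$. The operator $\A^{-1}\mathbf R$ is thus
bounded in $X$, and it commutes with dilations. By Theorem~\ref{tB} it
has a reduced symbol $b_*\in\mathcal H^{s,0}_p$, and
\[
b\,b_*=\prod_jr_{w_j}\cdot I .
\]
The scalar function $\prod_jr_{w_j}$ satisfies (i) and (ii), and hence
so does $b$. \rbx

\begin{remark}\rm
For $p=2$, condition (i) follows from (ii). Condition (ii) cannot be
replaced by the finiteness of $n$. For $p=2$, $s>0$ and $\nu=0$, the
bounded function $b(z)=\exp\big(1/(z-\frac12)\big)$ satisfies (i), has
no zeros and tends to $1$ at infinity, but it violates (ii).
\end{remark}

For admissible kernels with arbitrary poles the conditions become
explicit.

\begin{corollary}\label{cK}
Let $s\neq0$, and let $\A=d_0I+\sum_jd_j\K^{m_j}_{c_j}$ be a finite sum
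of operators \eqref{K} with matrix coefficients. Put
\[
b(z):=d_0\sin\pi z+\sum_jd_jb^{m_j}_{c_j}(z),\qquad
P_\pm(z):=d_0\pm i\sum_{c_j>0}d_jc_j^{z-1}.
\]
Then $\A:\widetilde\bH^s_p(\R^+)\to\bH^s_p(\R^+)$ is Fredholm if and
only if $\det b$ has no zeros on $\partial\Pi$ and
$\inf_\Pi|\det P_\pm|>0$ for both signs. Its defect numbers are those of
Theorem~\ref{tF}.
\end{corollary}

\pf As $y\to\pm\infty$, the difference $b(z)/\sin\pi z-P_\pm(z)$ and its
derivative decrease exponentially, uniformly in $\overline\Pi$. Since
$P_\pm$ is almost periodic in $y$, the stated conditions are equivalent
to (ii). They also imply (i). Indeed, $P_\pm^{-1}$ has an absolutely
convergent Fourier series on $\ell_{1/p}$ by Wiener's lemma, and
$a^{-1}-P_\pm^{-1}$ has bounded variation for $\pm y>0$. The same
argument applies to $a_s$ and $e^{\pm i\pi s}P_\pm(z-s)$. \rbx

We now admit Fourier convolutions. Let $s\in\R$, with $a_s:=a$ if $s=0$.
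We consider the following operators between the spaces $\bH^s_{p,\pm}$:
\begin{enumerate}
\item[(a)] $W_q:\bH^s_{p,+}\to\bH^s_{p,-}$ with $q\in\mathcal P_p$;
\item[(b)] $W_q:\bH^s_{p,\pm}\to\bH^s_{p,\pm}$, where $q\in\mathcal P_p$
has a bounded analytic extension to the half-plane $\pm\im\xi>0$;
\item[(c)] bounded Mellin convolutions \eqref{four} with
$a,a_s\in\mathcal C_p$;
\item[(d)] dilations $U_\lambda:\bH^s_{p,\pm}\to\bH^s_{p,\pm}$.
\end{enumerate}
Let $\A$ be a finite sum of compositions of such operators. Define
functions $\mathcal A^0$, $\mathcal A^\infty$ on $\ell_{1/p}$ and
operators $F^\pm$ by replacing each factor according to the table below,
where $\nu$ is the number in \eqref{four} for that factor.
\[
\begin{array}{c|ccc}
&\mathcal A^0&\mathcal A^\infty&F^\pm\\ \hline
W_q&[q(-0),q(+0)]&[e^{-i\pi\nu s}q(-\infty),e^{i\pi\nu s}q(+\infty)]
   &q(\pm1/t)\\
\M^0_a&a&a_s&a(\pm\infty)\\
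U_\lambda&\lambda^{-z}&\lambda^{s-z}&U_\lambda
\end{array}
\]

\begin{theorem}\label{tM}
Let $1<p<\infty$ and $s\in\R$. Such an operator
$\A:\bH^s_{p,\ve}\to\bH^s_{p,\delta}$ is Fredholm if and only if
\[
\inf|\det\mathcal A^0|>0,\qquad\inf|\det\mathcal A^\infty|>0,
\]
and both operators $F^\pm$ are invertible in the weighted space
$\{f:(1+1/t)^sf\in\bL_p\}$. The index is given by Theorem~\ref{tI} with
\[
\cB^\eta=\mathcal A^\eta,\qquad
\B^\pm=(1\mp i\delta/t)^s\,F^\pm\,(1\mp i\ve/t)^{-s}.
\]
If no dilations occur, these four objects form a closed curve of
matrices. Then $\A$ is Fredholm if and only if its determinant has no
zeros, and $\Ind\A$ is minus the winding number of the determinant.
\end{theorem}

\pf We show that $\B:=\La^s_\delta\A\La^{-s}_\ve$ belongs to
$\mathfrak B_p$ and has the stated $\cB^\eta$ and $\B^\pm$. The
assertions then follow from Theorems~\ref{tA} and~\ref{tI} and
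Proposition~\ref{pD}. Lifting respects sums and compositions, so it
suffices to consider a single factor.

In cases (a) and (b), $\B$ is the Wiener--Hopf operator with the symbol
$(1-i\delta\xi)^sq(\xi)(1-i\ve\xi)^{-s}$. Its limits at $\pm\infty$ are
$e^{\pm i\pi\nu s}q(\pm\infty)$. In case (d),
$\B=(1+D_\ve)^s(1+D_\ve/\lambda)^{-s}U_\lambda$. Both agree with the
table.

In case (c) we may assume that $s\ne0$. Formula \eqref{lift} shows that
$\B\in\mathfrak A_p\cap\mathfrak B_p$, with $\cB^0=a$ and
$\cB^\infty=a_s$. The function $b(z)/\sin^\nu\pi z$ is bounded and
analytic in the half-strips $\Pi\cap\{\pm y>1\}$. It is continuous up to
their vertical edges and has a limit along each edge. By Lindel\"of's
theorem the two limits coincide, which means that
\[
a_s(\pm\infty)=e^{\pm i\pi\nu s}a(\pm\infty).
\]
Put $\xi=\pm1/t$ and $\zeta_\ve=-i\ve\xi$, so that
$\zeta_\ve^s\zeta_\delta^{-s}=e^{\mp i\pi\nu s}$. Then \eqref{lift}
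gives
\[
\B^\pm=\frac{(1+\zeta_\delta)^s}{(1+\zeta_\ve)^s}
\Big((1-\kappa)\,a(\pm\infty)
+\kappa\,\zeta_\ve^s\zeta_\delta^{-s}a_s(\pm\infty)\Big)
=\frac{(1+\zeta_\delta)^s}{(1+\zeta_\ve)^s}\,a(\pm\infty),
\]
where $\kappa$ is evaluated at $\zeta_\delta$ if $s>0$ and at
$\zeta_\ve$ if $s<0$. \rbx

\begin{remark}\rm
The operators $\K^m_c$ with $c\notin\R^+$ and the operator $\K^1_1$ are
of type (c), and $\K^1_c=c^{-1}\K^1_1U_{1/c}$ for $c>0$. So
Theorem~\ref{tM} applies to \eqref{model} with arbitrary poles
$c_j\ne0$, where, as in \cite{DD}, $W_{q_j}$ and $W_{\tilde q_j}$ are of
type (b) for $j\ge1$. In this case
\[
F^\pm=d_0+q_0(\pm1/t)\pm i\sum_{c_j>0}c_j^{-1}
q_j(\pm1/t)\,U_{1/c_j}\,\tilde q_j(\pm1/t).
\]
For $1/p-1<s<1/p$ the identity $\bH^s_{p,-}\to\bH^s_{p,+}$ is of type
(c). No analyticity of $q_j$, $\tilde q_j$ is then needed, which settles
a case left aside in \cite{DD}.
\end{remark}

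\begin{remark}\rm
For the identity in the setting \eqref{setting} we obtain
$\mathcal A^\infty(z)=\sin\pi(z-s)/\sin\pi z$. The preprint version of
\cite{DD} has $z+s$ in place of $z-s$. Our sign agrees with the known
fact that this operator fails to be Fredholm exactly for
$s\in1/p+\mathbb Z$.
\end{remark}

\section{Mellin convolutions in the Sobolev--Slobodeckij spaces}
\label{s6}

Let $\bW^s_{p,+}:=\widetilde{\mathbb B}^s_{p,p}(\R^+)$ and
$\bW^s_{p,-}:=\mathbb B^s_{p,p}(\R^+)$. These are the real interpolation
spaces $(\bH^{s_0}_{p,\pm},\bH^{s_1}_{p,\pm})_{\theta,p}$, where
$s_0\neq s_1$ and $s=(1-\theta)s_0+\theta s_1$ \cite{Tr95}. Hence the
isomorphisms $\La^r_\pm$, the duality and Lemma~\ref{lZ}(iv) carry over
to them.

Let $\chi_0$ be the indicator of $\{|y|<1\}$, and let $\chi_j$ be that
of $\{2^{j-1}\le|y|<2^j\}$ for $j\ge1$. Define the algebra
\[
\mathfrak N_p:=\{m:\sup_j\|\chi_jm\|_{\M_p}<\infty\}\supset\M_p .
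\]
The norm of $\mathbb B^\sigma_{p,p}(\R)$ is equivalent to
$(\sum2^{j\sigma p}\|W^0_{\chi_j}f\|_p^p)^{1/p}$
\cite[Section 2.5.4]{Tr83}. If $\sigma>0$ and $T$ is a bounded
translation invariant operator in this space, then each $TW^0_{\chi_j}$
is such an operator in $\bL_p(\R)$. It follows that these operators $T$
are exactly the $W^0_m$ with $m\in\mathfrak N_p$.

\begin{theorem}\label{tW}
Let $1<p<\infty$ and $s\ne0$. The bounded operators
$\A:\bW^s_{p,\ve}\to\bW^s_{p,\delta}$ that commute with dilations are
exactly the $\M^0_a$ whose reduced symbol is analytic in $\Pi$,
satisfies \eqref{growth}, and has $a\in\M_p$ and $a_s\in\mathfrak N_p$.
Theorem~\ref{tF} holds for them, with (i) replaced by
$a^{-1}\in\M_p$, $a_s^{-1}\in\mathfrak N_p$. Corollary~\ref{cK} holds in
these spaces without change.
\end{theorem}

\pf By transposition we may assume that $s>0$. Fix
$0<\sigma<\min(s,1/p)$, and put $r:=s-\sigma$ and $\beta:=1/p-\sigma$.
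Let $\bY$ be the space with the norm
$\|f\|_\bY:=\|Z_\beta f\|_{\mathbb B^\sigma_{p,p}(\R)}$. Then
$\|V_\lambda f\|_\bY=\lambda^\sigma\|f\|_\bY$, and
\[
\|f\|_\bY^p\asymp\int_0^\infty\frac{|f(t)|^p}{t^{\sigma p}}\,dt
+\int_0^\infty\!\!\int_0^\infty
\frac{|f(t)-f(\tau)|^p}{|t-\tau|^{1+\sigma p}}\,dt\,d\tau .
\]
To see this, change variables in the region $|\log(t/\tau)|<1$. The
remaining parts of the two Slobodeckij seminorms, and the term caused by
the factor $e^{\beta x}$, are dominated by the first integral. Since
$\sigma p<1$, Hardy's inequality
$\|t^{-\sigma}f\|_p\le C\|f\|_{\bW^\sigma_{p,-}}$ holds and
$\bW^\sigma_{p,+}=\bW^\sigma_{p,-}$ \cite[Section 1.4.4]{Gr85}.
Therefore $\bW^\sigma_{p,\pm}=\bL_p\cap\bY$.

Take $k>s$ in \eqref{uv}. Then $u_0(D_\pm)$ maps $\bL_p$ into
$\bH^{k-r}_{p,\pm}\subset\bW^\sigma_{p,\pm}$. We claim that
\begin{equation}\label{graphW}
\|f\|_{\bW^s_{p,\pm}}\asymp\|f\|_p+\|D^r_\pm f\|_\bY,\qquad
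f\in\bW^s_{p,\pm}.
\end{equation}
The right-hand side is dominated by the left because
$D^r_\pm=v_1(D_\pm)\La^r_\pm$. By \eqref{bezout}, the left-hand side is
dominated by $\|f\|_p+\|D^r_\pm f\|_p+\|D^r_\pm f\|_\bY$. The middle
term can be absorbed, since for $r<s$ and every $\alpha>0$ it is at most
$\alpha\|f\|_{\bW^s_{p,\pm}}+C_\alpha\|f\|_p$.

Let $\A$ be bounded and commute with dilations. Apply \eqref{graphW} to
$V_\lambda f$ and $V_\lambda\A f$, and let $\lambda\to0$ and
$\lambda\to\infty$. This gives
\[
\|\A f\|_p\le C\|f\|_p,\qquad
\|D^r_\delta\A f\|_\bY\le C\|D^r_\ve f\|_\bY .
\]
The class $\cZ_\ve=D^r_\ve\cZ_\ve$ is dense in $\bY$ by the proof of
Lemma~\ref{lZ}(iv). Hence $\A=\M^0_a$ with $a\in\M_p$, and
\begin{equation}\label{interW}
D^r_\delta\A=\M^0_mD^r_\ve
\end{equation}
with a symbol $m\in\mathfrak N_p$ on $\ell_\beta$. Lemma~\ref{lC} yields
$b$, and $m(z)=b(z-r)/\sin^\nu\pi z$. As functions of $y$, the symbols
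$m$ and $a_s$ differ by a factor that is invertible in $\M_p$. So
$m\in\mathfrak N_p$ if and only if $a_s\in\mathfrak N_p$.

Conversely, let $b$ have the stated properties, and define $m$ by the
last formula. For $\vf\in\cZ_\ve$ put $f:=\M^0_a\vf\in\bL_p$ and
$f_1:=\M^0_mD^r_\ve\vf\in\bY$. The function $m$ is bounded and analytic
in a strip $\beta<\re z<\beta'$ with $1/p<\beta'<1$. Moving the line of
integration to $\ell_{1/p}$, we see that $Z_{1/p}f_1$ is a Schwartz
function. Thus $f_1\in\bL_p\cap\bY=\bW^\sigma_{p,\delta}$. By
\eqref{comm} and \eqref{bezout},
\[
\La^r_\delta f=u_0(D_\delta)f+u_1(D_\delta)f_1\in\bW^\sigma_{p,\delta}.
\]
Hence $f\in\bW^s_{p,\delta}$ and $D^r_\delta f=f_1$. Now \eqref{graphW}
shows that $\M^0_a$ is bounded.

The proof of Theorem~\ref{tF} applies to $X=\bW^s_{p,+}$, with
Theorem~\ref{tB} replaced by the description just obtained, and with
\eqref{graph} and \eqref{inter} replaced by \eqref{graphW} and
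\eqref{interW}. The proof of Corollary~\ref{cK} applies because
$\M_p\subset\mathfrak N_p$. \rbx

\begin{remark}\rm
Two restrictions remain for operators that contain both kinds of
convolutions. Theorem~\ref{tM} assumes that the Mellin factors other
than dilations have continuous symbols, and it is proved in the Bessel
potential spaces only. The space $\mathbb B^0_{p,p}$ with $p\ne2$ is not
covered by Theorem~\ref{tW}.
\end{remark}

\end{document}
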